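\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Var}{Var}
\title[Crossing entropy from one-arm decay]{Entropy of spectral and pivotal sets from one-arm decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setlist{itemsep=3pt,topsep=5pt}
\begin{document}
\begin{abstract}
Shmalo proved that the spectral sample and the pivotal set of a rectangle crossing have Shannon entropy of the order of the total influence, namely $R^2\alpha_4(R)$. We give a shorter proof of the full theorem, for critical square-lattice bonds and for inhomogeneous near-critical triangular-lattice sites. Harris' inequality and a decision tree bound the probability that either set meets a square by a negative power of its side times the influence of the nearby coordinates. Entropy is thus compared with influence using only Russo--Seymour--Welsh estimates, with no multi-arm events and no boundary cases. Four-arm estimates enter only in evaluating the influence, where a telescoping sum controls the boundary.
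\end{abstract}
\maketitle

\section{Introduction}

Garban, Pete, and Schramm \cite[Section~11]{GPS} asked whether percolation crossings satisfy the entropy--influence inequality conjectured by Friedgut and Kalai \cite{FK}. Shmalo \cite[Theorem~1.1]{Shmalo} showed that they do, that the reverse inequality also holds, and that both statements are true of the pivotal set. We reprove that theorem in its full generality by comparing entropy with influence locally, before estimating either quantity.

\subsection{The models and the theorem}

Let $f:\{0,1\}^V\to\{-1,1\}$ be a function of independent bits $X_x$ with means $p_x$. Its spectral sample $\cS_f$ is the random subset of $V$ with
\[
 \Prob(\cS_f=S)=\E[f\chi_S]^2,\qquad
 \chi_S=\prod_{x\in S}\frac{X_x-p_x}{\sqrt{p_x(1-p_x)}}.
\]
Its pivotal set $\cP_f$ is the set of $x$ such that flipping $X_x$ changes $f$. Put
\[
 \iota_x=\Prob(x\in\cP_f),\qquad I(f)=\E|\cP_f|=\sum_x\iota_x,\qquad J(f)=\E|\cS_f|.
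\]
Averaging over the bits in a set $D$ deletes the $\chi_S$ with $S\cap D\ne\varnothing$, so by Parseval
\begin{equation}\label{eq:parseval}
 \Prob(\cS_f\cap D\ne\varnothing)=\E\Var(f\mid X_{D^c}).
\end{equation}
For $D=\{x\}$ this equals $4p_x(1-p_x)\iota_x$, and for $D=V$ it equals $\Var f$. If all $p_x$ lie in $[p_0,1-p_0]$, then
\begin{equation}\label{eq:IJ}
 4p_0(1-p_0)I(f)\le J(f)\le I(f),\qquad \Var f\le J(f).
\end{equation}

As in \cite[Section~2.1]{GPS}, percolation is a coloring of tiles, white for open and black for closed. A site of the unit triangular lattice has a hexagonal tile. For bonds of $\mathbb Z^2$ the tiles are squares of side $1/2$: white at vertices, black at face centers, and random at edge midpoints. White tiles include their boundaries. Distances are measured in the supremum norm, so each tile lies at distance less than $1$ from its center.

Let $Q$ be an axis-parallel rectangle with longer side $R$ and aspect ratio at most $\kappa$, and let $V$ be the set of random tiles meeting $Q$. Set $f=1$ if a white path in $Q$ joins the left and right sides, and $f=-1$ otherwise. The remaining random tiles may be treated as dummy coordinates, which belong to neither random set. Write $\alpha_4(t)$ for the critical probability of four alternating arms from a fixed microscopic radius $r_0$ to radius $t$, and $m(t)=t^2\alpha_4(t)$. The Shannon entropy $H$ is taken in base two.

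\begin{theorem}[Crossing entropy \cite{Shmalo}]\label{thm:main}
Fix $p_0\in(0,1/2]$, $\varepsilon\in(0,1/2)$, and $\kappa\ge1$. Suppose the coloring is
\begin{enumerate}[label=(\roman*)]
\item critical bond percolation on $\mathbb Z^2$, or
\item independent site percolation on the triangular lattice with $p_x\in[p_*,1-p_*]$, where $p_*\in[p_0,1/2]$ and $R$ is at most the characteristic length $L_\varepsilon(p_*)$ of \cite[Section~3.1]{Nolin}, with $L_\varepsilon(1/2)=\infty$.
\end{enumerate}
Then, for $R\ge R_0$,
\[
 H(\cP_f)\asymp I(f),\qquad H(\cS_f)\asymp J(f),\qquad I(f)\asymp J(f)\asymp m(R).
\]
The cutoff $R_0$ and the implied constants depend only on $p_0,\varepsilon,\kappa$ and the lattice conventions. In particular, they do not depend on the position of $Q$ or on the profile $(p_x)$.
\end{theorem}

All constants below have the same dependence, and $R$ is assumed large. Moving the horizontal sides of $Q$ slightly outward and its vertical sides slightly inward does not change $f$, since the white set is closed and only finitely many colorings matter. We may therefore assume that $\partial Q$ contains no vertex of the tiling and that no corner of $Q$ lies on a tile edge. We keep the original value of $R$ and put $\ell=R/(20\kappa)$, so both side lengths lie in $[10\ell,2R]$.

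\subsection{Comparing occupancy with local influence}

The entropy of a random planar set is controlled by the expected number of dyadic squares that it meets, summed over all scales. In \cite{Shmalo} this number is estimated sharply, by $m(R)/m(s)$ at scale $s$. That requires a half-plane three-arm bound for inhomogeneous measures, derived by reflection from the six-arm exponent, and a classification of squares by their distances to sides and corners. Arm separation then converts $m(R)$ into $I(f)$.

Any summable gain over $I(f)$ is enough, however. We show that either random set meets a square of side $s$ with probability at most
\[
 Cs^{-\beta}\sum_{x\text{ near the square}}\iota_x
\]
for some $\beta>0$. First, Harris' inequality bounds the probability by a conditional variance in a larger square. Second, the inequality of O'Donnell, Saks, Schramm, and Servedio \cite{OSSS}, whose short proof we include, bounds that variance by influences. The factor $s^{-\beta}$ comes from one-arm decay. The two sides of the estimate refer to the same function at the same place, so the boundary of $Q$ needs no attention. The relation $I(f)\asymp m(R)$ is then a separate statement about single coordinates. We prove it without three-arm or six-arm events.

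Several ideas are borrowed. The dyadic code and the use of isolated tiles for the lower bounds come from \cite[Lemma~2.1, Theorem~3.2, and Lemma~6.2]{Shmalo}, where the suggestion of a tree code is attributed to Pete. We prove the simple cases that we need. Garban \cite[Appendix~B]{SS} used circuits of both colors to detect a pivotal block. Cluster explorations were applied to crossings in \cite{BKS}, and averaging over the starting radius is the device of \cite{DRT}. It is known that \cite{OSSS} gives a power lower bound for the total influence of a crossing; see \cite{GS,BD}. Our boundary estimate adapts the classical counting proof of the half-plane two-arm exponent; see \cite[Appendix~A]{LSW} and \cite{Nolin}.

Sections~\ref{sec:code}--\ref{sec:upper} compare entropy with influence. Section~\ref{sec:influence} evaluates the influence and completes the proof. Section~\ref{sec:scope} extends the spectral comparison to arbitrary quads.

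\section{Entropy from occupied squares}\label{sec:code}

For $s$ a power of two, partition the plane into the half-open dyadic squares of side $s$. For $A\subseteq V$, let $Z_s(A)$ be the set of these squares that contain the center of a tile of $A$.

\begin{lemma}[Dyadic code]\label{lem:code}
For every random $A\subseteq V$ and every power of two $L\ge1$,
\[
 H(A)\le|Z_L(V)|+4\sum_{s=1,2,4,\dots,L}\E|Z_s(A)|.
\]
\end{lemma}
\begin{proof}
The set $Z_L(A)$ is a subset of $Z_L(V)$, so its entropy is at most $|Z_L(V)|$. Given $Z_s(A)$, four bits for each of its squares specify $Z_{s/2}(A)$. Distinct tile centers are at distance at least $1/2$, so $Z_{1/2}(A)$ determines $A$. Apply the chain rule.
\end{proof}

\section{Lower bounds from isolated tiles}\label{sec:lower}

\begin{proposition}[Entropy lower bounds]\label{prop:lower}
For $A=\cS_f$ or $\cP_f$, we have $H(A)\ge c\,\E|A|$.
\end{proposition}
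\begin{proof}
Each random tile $x$ has six neighbors: the adjacent sites, or the bonds sharing an endpoint with it. Call $x$ isolated if all six are black. An isolated tile cannot be part of a white crossing, so its color does not affect $f$.

Fix $S\subseteq V$. At most $37$ tiles are within two steps of a given one. We can thus choose greedily $T\subseteq S$, with $|T|\ge|S|/37$, whose members are more than two steps apart. Let $M$ be the event that no member of $T$ is isolated. It is determined by $X_{T^c}$, and $\Prob(M)\le(1-p_0^6)^{|T|}$ by independence.

If $\cP_f=S$, then $M$ occurs. If we fix $X_{T^c}$ so that $M$ fails, then $f$ ignores some coordinate of $T$, and averaging over that coordinate annihilates $f\chi_S$. By Cauchy--Schwarz,
\[
 \Prob(\cS_f=S)=\E[f\chi_S\one_M]^2\le\Prob(M).
\]
In both cases $\Prob(A=S)\le2^{-c|S|}$ for all $S$. Take logarithms and average.
\end{proof}

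\section{One-arm decay and entropy upper bounds}\label{sec:upper}

We use three standard facts.
\begin{itemize}
\item \emph{Duality.} If $\partial Q$ is cut into four consecutive arcs, then either a white path in $Q$ joins the first and third, or a black path in $Q$ joins the second and fourth, but not both.
\item \emph{Harris' inequality.} Under a product measure, two increasing events are positively correlated, as are two decreasing events.
\item \emph{RSW.} An axis-parallel rectangle with side lengths in $[s_0,2R]$ and aspect ratio at most $\lambda$ is crossed in a given direction by a given color with probability at least $c_\lambda>0$. Here $s_0\ge2$ is a constant.
\end{itemize}
For RSW see \cite[Section~11.7]{Grimmett} in case (i) and \cite[Section~3.1]{Nolin} in case (ii). The latter treats lattice parallelograms, boundedly many of which can be glued by Harris' inequality to cross a rectangle. In particular $\Var f\ge c$, so $I(f)\ge c$ by \eqref{eq:IJ}.

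Let $B(z,r)$ be the open square $z+(-r,r)^2$, and let $V(z,r)$ be the set of random tiles contained in it. Let $N(z,s)$ be the closed annulus $\{y:s\le|y-z|\le2s\}$. Four rectangle crossings of one color form a circuit that blocks the other color. Hence there is $q>0$ such that, for either color and every $z$,
\begin{equation}\label{eq:annulus}
 \Prob\bigl(\text{no path of that color crosses }N(z,s)\bigr)\ge q,
 \qquad s_0\le s\le2\ell.
\end{equation}
The annuli $N(z,4^js_0)$ meet disjoint sets of tiles. Thus, for some $\beta\in(0,1)$ and every tile $x$,
\begin{equation}\label{eq:onearm}
 \Prob(\text{a white path from $x$ reaches distance $t$ from its center})\le Ct^{-\beta},
 \qquad 0<t\le4\ell.
\end{equation}

\subsection{From pivotal blocks to variance}

Given $z$ and $s$, let $f^+$ and $f^-$ be the values of $f$ after all of $V(z,s)$ is recolored white or black, respectively. Put
\[
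 \Lambda(z,s)=\{f^+=1,\ f^-=-1\},\qquad
 v(z,r)=\Prob\bigl(\cS_f\cap V(z,r)\ne\varnothing\bigr).
\]
The event $\Lambda(z,s)$ does not depend on the tiles of $V(z,s)$, and it occurs whenever one of them is pivotal. The quantity $v(z,r)$ is nondecreasing in $r$.

\begin{lemma}[Pivotal blocks carry variance]\label{lem:harris}
For every $z\in\mathbb R^2$ and $s_0\le s\le\ell$,
\[
 2q\,\Prob(\Lambda(z,s))\le v(z,3s).
\]
\end{lemma}
\begin{proof}
Write $\Lambda=\Lambda(z,s)$. Fix the colors outside $V(z,3s)$, and let $\Prob'$ be the conditional law, which is a product measure. Let $G$ be the event that no white path crosses $N(z,s)$. It depends only on $V(z,3s)$, so $\Prob'(G)\ge q$.

A crossing of $Q$ is too long to fit in $B(z,2s)$. On $G$, every white crossing therefore avoids $B(z,s)$, and $f=f^-$. The events $G$ and $\{f^-=-1\}$ are decreasing, so
\[
 \Prob'(f=-1)\ge\Prob'(G,\ f^-=-1)\ge q\,\Prob'(f^-=-1)\ge q\,\Prob'(\Lambda).
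\]
By duality, $f=-1$ means that a black path joins top and bottom. The same argument with the colors exchanged gives $\Prob'(f=1)\ge q\,\Prob'(\Lambda)$. One of these two probabilities is at least $1/2$, so the conditional variance $4\Prob'(f=1)\Prob'(f=-1)$ is at least $2q\,\Prob'(\Lambda)$. Average and use \eqref{eq:parseval}.
\end{proof}

\subsection{From variance to influence}

\begin{lemma}[Decision-tree inequality \cite{OSSS}]\label{lem:osss}
Let $g$ be a $\pm1$-valued function of finitely many independent bits $X$. Suppose a deterministic algorithm determines $g$ by querying bits one at a time, and queries $x$ with probability $\delta_x$. Then $\Var g\le\sum_x\delta_x\Prob(x\in\cP_g)$.
\end{lemma}
\begin{proof}
Run the algorithm on $X$, and let $\tau$ be the number of queries. Form $U^t$ from $X$ by resampling the first $t$ queried bits. Given all the answers, $g(X)$ is known and $U^\tau$ has the original product law. Thus $\Prob(g(U^0)\ne g(U^\tau))=\frac12\Var g$. Now condition on the first $t-1$ answers, and suppose they lead to the query $x$. Then $U^{t-1}$ has the original law and $U^t$ is obtained from it by resampling $x$. This changes $g$ with probability $2p_x(1-p_x)\Prob(x\in\cP_g)\le\frac12\Prob(x\in\cP_g)$. Sum over $t$ and $x$.
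\end{proof}

\begin{lemma}[Local variance bound]\label{lem:variance}
For every $z\in\mathbb R^2$ and $s_0\le s\le\ell$,
\[
 v(z,3s)\le Cs^{-\beta}\sum_{x\in V(z,4s)}\iota_x.
\]
\end{lemma}
\begin{proof}
Let $r\in[3s,4s]$ and fix the colors outside $V(z,r)$. As long as possible, query a tile of unknown color that touches a known white path reaching the complement of $B(z,r)$. This finds every white component not contained in $B(z,r)$. It determines $f$, since $2r<10\ell$ and so no crossing of $Q$ fits in $B(z,r)$.

Let $\rho_x<r$ be the distance from $z$ to the center of $x\in V(z,r)$. If $r-\rho_x\ge4$ and $x$ is queried, then a white path from $x$ reaches distance $r-\rho_x-2$ from its center. This last event depends only on $V(z,r)$. By \eqref{eq:onearm}, $\delta_x\le C(r-\rho_x)^{-\beta}$ whatever the fixed colors are. The same bound is trivial when $r-\rho_x<4$. Apply Lemma~\ref{lem:osss} conditionally and average over the fixed colors. With \eqref{eq:parseval}, this gives
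\[
 v(z,3s)\le v(z,r)\le C\sum_{x\in V(z,r)}(r-\rho_x)^{-\beta}\iota_x.
\]
Finally, average over $r\in[3s,4s]$. The coefficient of each $\iota_x$ becomes at most $Cs^{-1}\int_0^{4s}u^{-\beta}\,du\le Cs^{-\beta}$.
\end{proof}

\begin{proposition}[Entropy upper bounds]\label{prop:upper}
For $A=\cS_f$ or $\cP_f$, we have $H(A)\le CI(f)$.
\end{proposition}
\begin{proof}
Consider a dyadic square with side $s\in[s_0,\ell]$ and center $z$. If it belongs to $Z_s(A)$, then $A$ meets $V(z,s)$. This has probability at most $Cv(z,3s)$, by definition for $\cS_f$ and by Lemma~\ref{lem:harris} for $\cP_f$. A tile belongs to $V(z,4s)$ for at most $64$ such centers $z$. Lemma~\ref{lem:variance} therefore gives
\[
 \E|Z_s(A)|\le Cs^{-\beta}I(f).
\]
For $1\le s<s_0$ the same bound follows from $|Z_s(A)|\le|A|$. Apply Lemma~\ref{lem:code} with $L\in(\ell/2,\ell]$, so that $|Z_L(V)|\le C$. Summing the geometric series gives $H(A)\le C+CI(f)$, and $I(f)\ge c$ absorbs the constant.
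\end{proof}

\section{The order of the total influence}\label{sec:influence}

It remains to prove $I(f)\asymp m(R)$.

\subsection{A telescoping sum along the boundary}

On each side of $Q$, mark points at spacing $h$, starting from a corner. Let $M_h$ be the set of marked points.

\begin{lemma}[Pivotal boundary blocks]\label{lem:boundary}
For $s_0\le h\le\ell/5$, we have $\sum_{z\in M_h}\Prob(\Lambda(z,5h))\le C$.
\end{lemma}
\begin{proof}
We treat the bottom side. The argument uses only duality and \eqref{eq:annulus}, so it applies to the other sides as well, with the colors exchanged for the vertical ones. Choose coordinates with $Q=[0,a]\times[0,b]$. Let $A_t$ be the event that a black path in $Q$ joins the top to $[0,t]\times\{0\}$. These events increase with $t$. Put $s=5h$. We claim that, for $z=(u,0)$ with $5s\le u\le a-5s$,
\begin{equation}\label{eq:telescope}
 q^2\,\Prob(\Lambda(z,s))\le\Prob(A_{u+4s})-\Prob(A_{u-4s}).
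\end{equation}
This proves the lemma, because the intervals $[u-4s,u+4s]$ have bounded overlap and only boundedly many marked points are omitted.

Attach a thin white strip to the left side of $Q$ and a thin black strip to its top. Follow the interface $\gamma$ between white and black from the top-left corner. It is unambiguous, since neither tiling has a vertex with four alternating colors. Stop when it reaches the bottom, the right side, or the closure $K$ of $B(z,s)$. If it misses $K$, then one of its banks contains a black top--bottom crossing or a white left--right crossing that avoids $K$, and $\Lambda(z,s)$ fails. So $\Lambda(z,s)$ implies that $\gamma$ ends on $K$.

Condition on such a curve $\gamma$. This fixes the colors of the tiles bordering $\gamma$ and leaves the other tiles independent, with their original laws. The curve divides $Q\setminus K$ into two parts. The part $\Omega_w$ on its white side, in which we include $\gamma$, contains the bottom to the left of $K$. The part $\Omega_b$ on its black side contains the bottom to the right of $K$ and the right side of $Q$. A monochromatic path in $Q$ can pass between the two parts only through $K$. Put $N=N(z,2s)$ and
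\[
 G_w=\{\text{no black path in $\Omega_w$ crosses $N$}\},\qquad
 G_b=\{\text{no white path in $\Omega_b$ crosses $N$}\}.
\]
A tile meeting $N\cap Q$ misses $K$ and has convex intersection with $Q$, so it lies on just one side of $\gamma$. Hence $G_w$ and $G_b$ depend on disjoint sets of tiles. If such a tile borders $\gamma$, it has the color of its side, which can only favor the corresponding event. By \eqref{eq:annulus}, $\Prob(G_w\cap G_b\mid\gamma)\ge q^2$.

A black path from the top to $[0,u-4s]\times\{0\}$ starts in $\Omega_b$ and ends in $\Omega_w$. After its last visit to $K$, it crosses $N$ in $\Omega_w$. Thus $G_w$ excludes $A_{u-4s}$. In the same way, $G_b$ excludes a white path from the left side to the union of $[u+4s,a]\times\{0\}$ and the right side. By duality, $G_b$ implies $A_{u+4s}$. This proves \eqref{eq:telescope}.
\end{proof}

\subsection{Four-arm inputs and summation}

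We now need three classical facts about four arms, all of which are also inputs in \cite{Shmalo}. They hold uniformly over random tiles $x$ and radii $t_0\le t\le\ell$, for a constant $t_0\ge\max(s_0,r_0)$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} \emph{Comparison.} Four alternating arms join $x$ to distance $t$ from its center with probability at most $C\alpha_4(t)$.
\item\label{A2} \emph{Separation and extension.} With probability at least $c\alpha_4(t)$, four well-separated arms join $x$ to the middle portions of the four sides of the lattice box of radius $t$ about $x$, white to the left and right and black to the top and bottom. Prolonging them along given disjoint corridors, of width and length comparable to $t$, costs a constant factor.
\item\label{A3} \emph{Growth.} For some $\eta>0$, we have $m(t)\le C(t/R)^\eta m(R)$.
\end{enumerate}
The first two go back to Kesten \cite{Kesten}. For the inhomogeneous measures of case (ii), see Theorems~11 and~27, Proposition~12, and Lemma~13 in the published version of \cite{Nolin}. For case (i), see \cite[Section~2.2]{GPS}. The third concerns only critical percolation. It is the combination of quasi-multiplicativity, $\alpha_4(t)\alpha_4(t,R)\le C\alpha_4(R)$, with the bound $\alpha_4(t,R)\ge c(t/R)^{2-\eta}$ for four arms between radii $t$ and $R$ \cite[Section~2.2]{GPS}.

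\begin{proposition}[Influence scale]\label{prop:influence}
We have $I(f)\asymp m(R)$.
\end{proposition}
\begin{proof}
For $x\in V$, let $d_x$ be the distance from its center to the complement of $Q$. There are at least $cR^2$ tiles with $d_x\ge4\ell$. For each of them, apply \ref{A2} with $t=\ell$ and prolong the arms to the corresponding sides of $Q$. This makes $x$ pivotal, so $\iota_x\ge c\alpha_4(\ell)\ge c\alpha_4(R)$. Hence $I(f)\ge cm(R)$.

For the upper bound, let $h$ range over the numbers $2^jt_0\le\ell/5$ with $j\ge0$. If $d_x<2h$, the center of $x$ is within $3h$ of some $z\in M_h$. Each $z$ serves at most $Ch^2$ tiles, and pivotality of $x$ implies $\Lambda(z,5h)$. By Lemma~\ref{lem:boundary} with $h=t_0$, the tiles with $d_x<t_0$ contribute at most $C$ to $I(f)$.

If $h\le d_x<2h$, pivotality also gives four alternating arms from $x$ to distance $h$. This arm event depends only on $V(z,5h)$, so it is independent of $\Lambda(z,5h)$. By \ref{A1} and Lemma~\ref{lem:boundary},
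\[
 \sum_{x:\,h\le d_x<2h}\iota_x
 \le Ch^2\alpha_4(h)\sum_{z\in M_h}\Prob(\Lambda(z,5h))\le Cm(h).
\]
The largest $h$ is comparable to $R$. For that $h$, the tiles with $d_x\ge2h$ contribute at most $CR^2\alpha_4(h)\le Cm(h)$, by \ref{A1} alone. Since $m(t_0)$ is a positive constant, we obtain $I(f)\le C\sum_hm(h)$. By \ref{A3}, this is at most $Cm(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:IJ}, $I(f)\asymp J(f)$. Propositions~\ref{prop:lower} and~\ref{prop:upper} give the two entropy comparisons, and Proposition~\ref{prop:influence} identifies their common order.
\end{proof}

\section{Scope and an extension}\label{sec:scope}

The spectral half of the argument does not use the shape of $Q$. It therefore covers rough domains, for which \cite{Shmalo} makes no entropy claim.

\begin{proposition}[Spectral entropy in a quad]
Let $Q_0$ be a closed Jordan domain with two disjoint closed boundary arcs. In either critical model, let $f$ be the sign of the event that a white path in $RQ_0$ joins the two arcs. Then $H(\cS_f)\asymp I(f)$ for large $R$, with constants depending on $Q_0$.
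\end{proposition}
\begin{proof}
Let $10\ell$ be the distance between the two arcs of $RQ_0$. At criticality, \eqref{eq:onearm} holds at all scales. Proposition~\ref{prop:lower} and Lemma~\ref{lem:variance} use the domain only through the fact that a white crossing has diameter at least $10\ell$. The spectral case of Proposition~\ref{prop:upper} also needs $|Z_L(V)|\le C$, which holds because $Q_0$ is bounded, and $\Var f\ge c$, which holds by RSW.
\end{proof}

The exponent $\beta$ is not sharp, so our occupancy bound does not recover the estimates at each resolution in \cite[Theorem~1.2]{Shmalo}. The singularity theorems of that paper rest on a different argument and are not treated here.

\begin{thebibliography}{99}
\bibitem{BKS} I.~Benjamini, G.~Kalai, and O.~Schramm, \emph{Noise sensitivity of Boolean functions and applications to percolation}, Publ. Math. IH\'ES \textbf{90} (1999), 5--43.
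\bibitem{BD} J.~van den Berg and H.~Don, \emph{An OSSS-type inequality for uniformly drawn subsets of fixed size}, arXiv:2210.16100.
\bibitem{DRT} H.~Duminil-Copin, A.~Raoufi, and V.~Tassion, \emph{Sharp phase transition for random-cluster and Potts models via decision trees}, Ann. of Math. \textbf{189} (2019), 75--99.
\bibitem{FK} E.~Friedgut and G.~Kalai, \emph{Every monotone graph property has a sharp threshold}, Proc. Amer. Math. Soc. \textbf{124} (1996), 2993--3002.
\bibitem{GPS} C.~Garban, G.~Pete, and O.~Schramm, \emph{The Fourier spectrum of critical percolation}, Acta Math. \textbf{205} (2010), 19--104.
\bibitem{GS} C.~Garban and J.~E. Steif, \emph{Noise sensitivity of Boolean functions and percolation}, Cambridge University Press, 2015.
\bibitem{Grimmett} G.~Grimmett, \emph{Percolation}, second edition, Springer, 1999.
\bibitem{Kesten} H.~Kesten, \emph{Scaling relations for 2D-percolation}, Comm. Math. Phys. \textbf{109} (1987), 109--156.
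\bibitem{LSW} G.~F. Lawler, O.~Schramm, and W.~Werner, \emph{One-arm exponent for critical 2D percolation}, Electron. J. Probab. \textbf{7} (2002), no.~2.
\bibitem{Nolin} P.~Nolin, \emph{Near-critical percolation in two dimensions}, Electron. J. Probab. \textbf{13} (2008), 1562--1623.
\bibitem{OSSS} R.~O'Donnell, M.~Saks, O.~Schramm, and R.~A. Servedio, \emph{Every decision tree has an influential variable}, Proc. 46th IEEE Symposium on Foundations of Computer Science (2005), 31--39.
\bibitem{SS} O.~Schramm and S.~Smirnov, \emph{On the scaling limits of planar percolation}, with an appendix by C.~Garban, Ann. Probab. \textbf{39} (2011), 1768--1814.
\bibitem{Shmalo} Y.~Shmalo, \emph{Entropy and singularity of spectral and pivotal sets in planar percolation}, arXiv:2609.15388 (2026).
\end{thebibliography}
\end{document}
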